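\documentclass[letterpaper]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor={blue},linkcolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toP}{\xrightarrow{\textup{Pr}}}

\begin{document}

\title[A sharp threshold for DPM consistency]{A sharp dimension threshold for Dirichlet process mixture consistency for the number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

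\begin{abstract}
On data of fixed dimension from a finite mixture, a Dirichlet process mixture (DPM) is known to overestimate the number of components. We show that this is a low-dimensional phenomenon, and we determine where it ends. Suppose that each of $n$ observations has $d$ conditionally independent coordinates, and let $d\kappa$ be the Kullback--Leibler divergence from the prior predictive distribution to the nearest true component. If $d\kappa/\log n$ has a limit greater than $1$, then the ordinary DPM, with any fixed concentration parameter $\a$, is consistent for the number of components. This threshold is sharp. Below it lies an explicit sequence of further thresholds, and between the $K$th and the next one, the number of spurious clusters is asymptotically Poisson with mean $\a(1+\frac12+\dots+\frac1K)$. We prove consistency for arbitrary kernels when the true parameters are random, and we obtain the Poisson limits when they are drawn from the base measure. For normal kernels we obtain both for every mixture whose means have norms $O(\sqrt d)$ and mutual distances of order $\sqrt d$. In the standard normal example of Miller and Harrison, the threshold is $d=2\log n/(1-\log 2)$.
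\end{abstract}

\maketitle

\section{Introduction}

A Dirichlet process mixture (DPM) divides the data into clusters, and the posterior on the number of clusters $T_n$ is often used to infer the number of components $k$ of a finite mixture. Miller and Harrison \cite{MH13} showed that this can fail badly: for a normal DPM on standard normal data, the posterior probability of $T_n=1$ tends to $0$. They later proved inconsistency for a wide range of kernels \cite{MH14}, and further negative results appear in \cite{Yang,Alamichel}. Recently, Ascolani \cite{Ascolani26} showed that for smooth location kernels and large enough concentration parameter $\a$, the posterior number of clusters grows like $\log n$. The remedies that have been studied all change the procedure. One can put a prior on $k$ \cite{MH18}, post-process the mixing measure \cite{Guha}, send $\a$ to zero \cite{Ohn}, or put a prior on $\a$, which gives consistency for certain kernels with bounded support \cite{Ascolani23}.

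All of this work fixes the dimension $d$ of the data. Yet many of the applications that raised the question, such as multilocus genotypes \cite{Huelsenbeck,Onogi} and gene expression profiles \cite{Medvedovic}, involve many measurements per individual. The theory for large $d$ has mostly been negative as well. With $n$ fixed and $d\to\infty$, Chandra, Canale and Dunson \cite{Chandra} showed that normal mixtures with inverse-Wishart priors on full covariance matrices yield either one cluster or $n$ clusters; see \cite{Zhou} for related results on Bernoulli mixtures. This leaves open the basic question of when the DPM posterior on $T_n$ can be trusted.

In this paper, we let $n$ and $d$ grow together, and answer the question for kernels with independent coordinates. The unmodified DPM turns out to be consistent on one side of a sharp threshold. Informally, the condition is
\[
n\;<\;\exp\big\{\KL(\text{prior predictive}\,\|\,\text{nearest true component})\big\}.
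\]
The divergence is proportional to $d$, so logarithmically many coordinates suffice, and the threshold does not depend on $\a$. Past the threshold, spurious clusters enter one size at a time: first singletons, then pairs, and so on. For example, take the model of \cite{MH13} in $d$ dimensions, with components $\Normal(\theta,I)$, base measure $\Normal(0,I)$, and data from $\Normal(0,I)$. Our results give the following, with thresholds rounded.
\begin{center}
\smallskip
\begin{tabular}{ll}
$c=\lim d/\log n$ & limiting posterior \\ \hline
$6.518<c\leq\infty$ & $T_n=1$\\
$4.438<c<6.518$ & $T_n-1\sim\mathrm{Poisson}(\a)$\\
$3.718<c<4.438$ & $T_n-1\sim\mathrm{Poisson}(\a(1+\frac12))$\\
\quad$\vdots$ & \quad$\vdots$\\
$0<c\leq2$ & $T_n=1$ has probability $0$
\end{tabular}
\smallskip
\end{center}

The mechanism is simple. Under the model, the first point of each cluster is a fresh draw from the prior predictive. A spurious cluster can therefore appear only if some observation could pass for such a draw, and this requires a sample size that is exponential in the divergence. The same criterion governs the sample size needed for importance sampling \cite{Chatterjee}. The difficulty is that the marginal likelihood contains a factor of roughly $n^{-kd/2}$ from the true clusters, while near the threshold a spurious cluster is penalized only by a small power of $n$. Upper and lower bounds must therefore match to within $e^{\epsilon d}$ for every $\epsilon>0$. As in \cite{Ghosal,Rousseau,Ascolani26}, we combine tests with a lower bound on the marginal likelihood, but we need new arguments to reach this precision. The Poisson limits use U-statistics of the kind introduced for this problem in \cite{MH13}, together with the truncated second moment method familiar from sparse mixture detection \cite{Ingster}.

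Throughout, $k$ is fixed and the kernel is correctly specified. We do not determine the limit exactly at a threshold.

Section \ref{section:setup} defines the model and the thresholds. Section \ref{section:consistency} proves consistency for an arbitrary kernel, with true parameters drawn from a distribution that need not be the base measure. Section \ref{section:poisson} shows that the threshold is sharp, and obtains the Poisson limits, when they are drawn from the base measure. Section \ref{section:normal} proves all of these conclusions for normal mixtures with nonrandom parameters.

\section{Setup}
\label{section:setup}

\subsection{Dirichlet process mixture model}

Let $\{f_\theta:\theta\in\Theta\}$ be a jointly measurable family of densities on $\X$, describing one coordinate, and let $H$ be a probability measure on $\Theta$. We assume that $\X$ and $\Theta$ are standard Borel, that distinct $\theta$ give distinct distributions, and that $H$ is not a point mass. Observations lie in $\X^d$. The components are $p_\theta(x)=\prod_{l=1}^d f_{\theta_l}(x_l)$ for $\theta\in\Theta^d$, and the base measure is $H^d$. Write $[n]=\{1,\dots,n\}$, and for $S\subset[n]$ let
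\[
m(x_S)=\int\prod_{i\in S}p_\theta(x_i)\,H^d(d\theta)
\]
be the single-cluster marginal. Fix $\a>0$. The DPM assigns to an unordered partition $A$ of $[n]$ and data $x_{1:n}$ the joint density
\begin{equation}
\label{eq:model}
p(A,x_{1:n})=\frac{1}{\a^{(n)}}\prod_{S\in A}\a\,(|S|-1)!\;m(x_S),
\end{equation}
where $\a^{(n)}=\a(\a+1)\cdots(\a+n-1)$. The blocks of $A$ are the clusters, and $T_n$ is their number. We write $Q$ for the joint law \eqref{eq:model} and $p(\,\cdot\mid X)$ for the posterior given $X=X_{1:n}$. The symbols $\P$ and $\E$ refer to the true law of the data.

Two consequences of \eqref{eq:model} follow by counting partitions. First, if the clusters are listed in uniformly random order, then the prior probability that their sizes are $(n_1,\dots,n_t)$ is
\begin{equation}
\label{eq:sizes}
\frac{n!}{\a^{(n)}}\,\frac1{t!}\prod_{i=1}^t\frac{\a}{n_i},\qquad\text{where }\ \frac{n!}{\a^{(n)}}\asymp n^{1-\a}.
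\end{equation}
Second, fix $N$, let $A|_N$ be the restriction of $A$ to $[N]$, and call a cluster \emph{new} if it does not meet $[N]$. Given $A|_N=B$, the probability that the new clusters, in random order, have sizes $\rr=(r_1,\dots,r_s)$ is
\begin{equation}
\label{eq:new}
a_n\,b_n(\rr)\,\frac1{s!}\prod_{i=1}^s\frac{\a}{r_i},\qquad
a_n=\frac{N^{(n-N)}}{(\a+N)^{(n-N)}},\quad
b_n(\rr)=\frac{\binom{n-1-\sum r_i}{N-1}}{\binom{n-1}{N-1}}.
\end{equation}
Here $a_n\asymp n^{-\a}$, $b_n(\rr)\leq1$, and $b_n(\rr)\to1$ for fixed $\rr$. Given their sizes, the new clusters occupy uniformly random positions. The other indices beyond $N$ join the blocks of $B$ by a P\'olya urn, that is, i.i.d.\ given a weight vector with law $\mathrm{Dirichlet}(|B_1|,|B_2|,\dots)$.

\subsection{The thresholds}

We always assume that $d=d_n$ satisfies
\[
d/\log n\to c\in(0,\infty].
\]
Let $g_r(y_{1:r})=\int\prod_{i=1}^r f_\theta(y_i)\,H(d\theta)$ be the marginal of one coordinate of a cluster of size $r$, and let $g=g_1$. In each setting below, $\kappa\in(0,\infty]$ denotes the divergence per coordinate from $g$ to the nearest true component. Define
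\[
\kappa_r=\kappa+\frac1r\,\KL(g_r\,\|\,g^{\otimes r}),\qquad
\lambda_K=\a\sum_{r=1}^K\frac1r,\qquad \lambda_0=0.
\]
Then $\kappa_1=\kappa$, and $\kappa_r$ is nondecreasing. Indeed, the increments of $\KL(g_r\|g^{\otimes r})$ are the mutual informations between $y_{r+1}$ and $y_{1:r}$, and these are nondecreasing. The following two statements are the full form of our conclusion.

\begin{itemize}
\item[\textbf{(A)}] If $c\kappa_{K+1}>1$, and either $K=0$ or $c\kappa_K<1$, then
\[
\sum_{s\geq0}\Big|\,p(T_n=k+s\mid X)-e^{-\lambda_K}\frac{\lambda_K^s}{s!}\Big|\toP0.
\]
\item[\textbf{(B)}] If $K\geq1$ and $c\kappa_K<1$, then $p(T_n\leq k\mid X)\leq e^{-\lambda_K}+o_P(1)$.
\end{itemize}
Together they give consistency when $c\kappa>1$ and inconsistency when $c\kappa<1$. If $c\kappa_K<1$ for every $K$, then (B) gives $p(T_n=k\mid X)\toP0$.

\subsection{Specialization to the normal case}

The \emph{normal DPM} has $f_\theta=\Normal(\theta,1)$ and $H=\Normal(0,\sigma^2)$. Let $\phi_\sigma$ be the $\Normal(0,\sigma^2I)$ density on $\R^d$, and let $\phi=\phi_1$. If the true means $\mu_j\in\R^d$ satisfy $\min_j|\mu_j|^2/d\to b$, then we take $\kappa=\frac12(\sigma^2-\log(1+\sigma^2)+b)$, and a direct calculation gives
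\begin{equation}
\label{eq:kappa}
\kappa_r=\frac12\Big(\sigma^2-\frac{\log(1+r\sigma^2)}{r}+b\Big).
\end{equation}
The thresholds in the introduction are the numbers $1/\kappa_r$ for $\sigma=1$ and $b=0$.

\section{Consistency for an arbitrary kernel}
\label{section:consistency}

In this section and the next, the true mixture $p_0=\sum_{j=1}^kw_jp_{\theta_j}$ is random. The $d$ vectors $(\theta_{1l},\dots,\theta_{kl})$, $l\in[d]$, are i.i.d.\ from a distribution $\rho$ on $\Theta^k$. Independently, $w$ is drawn from any fixed density on the simplex (with $w=1$ if $k=1$). Given these, the $X_i$ are i.i.d.\ from $p_0$, with true labels $z_i\in[k]$. We assume that
\[
J:=\KL(\rho\,\|\,H^k)<\infty,\qquad \rho(f_{\theta_j}\neq g)>0,\qquad \rho(\theta_j\neq\theta_{j'})>0
\]
for all $j$ and all $j'\neq j$. These conditions hold if $\rho=H^k$. We put
\[
\kappa=\min_j\int\KL(g\,\|\,f_{\theta_j})\,d\rho .
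\]
No smoothness, conjugacy or moment conditions are needed.

We use three standard facts \cite{vanErven}. The Kullback--Leibler and R\'enyi divergences do not increase under marginalization. Along increasing $\sigma$-fields, $\KL$ converges to its value on the $\sigma$-field they generate. Finally, for densities $\nu$ and $\nu'$, we have $-\tau^{-1}\log\int\nu^{1-\tau}\nu'^{\,\tau}\to\KL(\nu\|\nu')$ as $\tau\downarrow0$.

\begin{theorem}
\label{thm:consistency}
If $K\geq0$ and $c\kappa_{K+1}>1$, then the posterior probability that exactly $k$ clusters have more than $K$ points tends to $1$ in probability. In particular, if $c\kappa>1$ then
\[
p(T_n=k\mid X)\toP1.
\]
\end{theorem}

\begin{proof}
The idea is to use a fixed number $N$ of observations as prototypes for the components. We show that the posterior partitions the prototypes correctly, and that each new cluster with more than $K$ points carries an exponentially small factor.

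Put $K'=K+1$. We will choose a small $\epsilon>0$, and then a large integer $q\geq K'$. If $N$ is large, then with probability arbitrarily close to $1$ each label occurs at least $q$ times in $z=z_{1:N}$. It therefore suffices to fix $N$ and such a $z$, and to argue conditionally on $z$. Let $B$ be the partition of $[N]$ defined by $z$. The conditional law of $w$ is absolutely continuous with respect to $\mathrm{Dirichlet}(|B_1|,\dots,|B_k|)$, and neither law depends on $n$. So for convergence in probability we may assume that $w$ has this Dirichlet law. Call the resulting distribution $\P_z$.

Let $F_0$ be the event that $A|_N=B$ and there are no new clusters. Then $Q(F_0)\asymp n^{-\a}$ by \eqref{eq:new}. If $\rho=H^k$, the data have the same law under $\P_z$ as under $Q(\,\cdot\mid F_0)$. In general, the two laws differ only in the distribution of the parameters, and by the law of large numbers the likelihood ratio of the parameters is at most $e^{d(J+\epsilon)}$ with probability tending to $1$. Hence, for any event $\Ec$ determined by the data and any set $F$ of partitions,
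\begin{equation}
\label{eq:change}
\E_z\big[\one_\Ec\,p(F\mid X)\big]\leq o(1)+Cn^{\a}e^{d(J+\epsilon)}\,Q(\Ec,\,A\in F).
\end{equation}

\emph{Step 1: the prototypes.} Let $\rho_z$ be the true law of one coordinate of $X_{1:N}$. For a partition $B'$ of $[N]$, let $\nu_{B'}$ be the law of this coordinate under $Q$ given $A|_N=B'$. Since $\theta$ is determined by an infinite sample from $f_\theta$, we have $\KL(\rho_z\|\nu_B)>J-\epsilon$ for large $q$. We claim that there is a $\beta_0>0$, not depending on $q$, $N$ or $z$, such that for large $q$,
\begin{equation}
\label{eq:wrong}
\KL(\rho_z\,\|\,\nu_{B'})>J+\beta_0\qquad\text{for all }B'\neq B.
\end{equation}
It is enough to obtain the bound on a subset of $[N]$. Let $u=\lfloor\sqrt q\rfloor$. There are three cases.

Suppose first that some class $j$ meets at least $u$ blocks of $B'$, and take $u$ of its points from different blocks. Their law under $\nu_{B'}$ is $g^{\otimes u}$. The divergence tends to $\infty$ with $u$, because $\rho(f_{\theta_j}\neq g)>0$. If no such class exists, then each class $j$ has $u$ points in a single block $C_j$ of $B'$. In the second case, $C_j=C_{j'}$ for some $j\neq j'$. The divergence on these $2u$ points then tends to $\infty$, because $\rho(\theta_j\neq\theta_{j'})>0$. In the third case, the $C_j$ are distinct. Since $B'\neq B$, some point of some class $j$ lies outside $C_j$, either in another $C_{j'}$ or in none of them. By the chain rule, the divergence on this point and the $ku$ chosen points tends to
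\[
J+\int\KL(f_{\theta_j}\|f_{\theta_{j'}})\,d\rho\qquad\text{or}\qquad J+\int\KL(f_{\theta_j}\|g)\,d\rho,
\]
respectively, and both exceed $J$. Only finitely many sequences of divergences have appeared, so \eqref{eq:wrong} follows.

Let $\Ec_1$ be the event that the likelihood ratio of $\rho_z^{\otimes d}$ to $\nu_{B'}^{\otimes d}$ at $X_{1:N}$ is at least $e^{d(J-\epsilon)}$ for $B'=B$, and at least $e^{d(J+\beta_0)}$ for every $B'\neq B$. The law of large numbers gives $\P_z(\Ec_1)\to1$, while by construction
\begin{equation}
\label{eq:E1}
Q(\Ec_1\mid A|_N=B')\leq
\begin{cases}e^{-d(J-\epsilon)}&\text{if }B'=B,\\ e^{-d(J+\beta_0)}&\text{if }B'\neq B.\end{cases}
\end{equation}

\emph{Step 2: a test for new clusters.} For $a\in[k]^{K'}$, let $\rho_{z,a}$ be the true law of one coordinate of the prototypes and of $K'$ further points with labels $a$. As $q\to\infty$,
\[
\KL(\rho_z\otimes g_{K'}\,\|\,\rho_{z,a})\to\int\KL\Big(g_{K'}\,\Big\|\,\bigotimes_i f_{\theta_{a_i}}\Big)\,d\rho\;\geq\;K'\kappa_{K'}\;>\;K'/c.
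\]
Here we used $\KL(g_{K'}\|\bigotimes_if_{\theta_{a_i}})=\KL(g_{K'}\|g^{\otimes K'})+\sum_i\KL(g\|f_{\theta_{a_i}})$. Consequently there are $\tau\in(0,1)$ and $\beta>0$ such that, for all $a$,
\begin{equation}
\label{eq:renyi}
\int(\rho_z\otimes g_{K'})^{1-\tau}\rho_{z,a}^{\,\tau}\leq e^{-\tau(K'/c+3\beta)}
\end{equation}
when each class has exactly $q_0$ prototypes, for some $q_0$. By marginalization, the same $\tau$ and $\beta$ work for every $q\geq q_0$. Now fix $\epsilon<\min(\beta_0,\tau\beta/4)$, and then fix $q$.

Let $p_a(\,\cdot\mid X_{1:N})$ be the conditional density of the $K'$ further points under $\rho_{z,a}^{\otimes d}$. Let $\Ec_2$ be the event that
\[
\int m(y)^{1-\tau}p_a(y\mid X_{1:N})^\tau\,dy\leq e^{-\tau d(K'/c+2\beta)}\qquad\text{for all }a.
\]
The mean of this integral under $\P_z$ is the $d$th power of the left side of \eqref{eq:renyi}. So $\P_z(\Ec_2)\to1$ by Markov's inequality. Let $\Ec_3$ be the event that
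\begin{equation}
\label{eq:pass}
m(X_S)\leq n^{K'}e^{\beta d/2}\max_a p_a(X_S\mid X_{1:N})
\end{equation}
for all $S\subset[n]\setminus[N]$ with $|S|=K'$. Given its labels $a$ and the prototypes, $X_S$ has density $p_a(\,\cdot\mid X_{1:N})$. Markov's inequality and a union bound therefore give $\P_z(\Ec_3^c)\leq e^{-\beta d/2}$.

Under $Q$, in contrast, the first $K'$ points of a new cluster have density $m$, independently of the prototypes and of the other new clusters. On $\Ec_2$, the conditional probability that they satisfy \eqref{eq:pass} is at most
\[
\sum_a\big(n^{K'}e^{\beta d/2}\big)^\tau\int m(y)^{1-\tau}p_a(y\mid X_{1:N})^\tau\,dy\;\leq\;k^{K'}e^{-\tau\beta d}=:\delta_n
\]
for large $n$, since eventually $K'\log n\leq d(K'/c+\beta/2)$.

\emph{Step 3: summing over partitions.} Condition under $Q$ on $A|_N$ and $X_{1:N}$, and suppose that $\Ec_2$ holds. Sum \eqref{eq:new} over $\rr$, with a factor $\delta_n$ for each $r_i>K$. This shows that the conditional probability of $\Ec_3$ is at most
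\[
a_n\exp\{\lambda_K+\a\delta_n(1+\log n)\}=O(n^{-\a}).
\]
In the same way, the conditional probability that $\Ec_3$ holds and some new cluster has more than $K$ points is at most
\[
a_ne^{\lambda_K}\big(\exp\{\a\delta_n(1+\log n)\}-1\big)=O(n^{-\a}e^{-\tau\beta d/2}).
\]
Let $F^K$ be the set of partitions with $A|_N=B$ whose new clusters all have at most $K$ points, and let $\Ec=\Ec_1\cap\Ec_2\cap\Ec_3$. Using \eqref{eq:E1},
\[
Q(\Ec,\,A\notin F^K)\leq Cn^{-\a}\big(e^{-d(J+\beta_0)}+e^{-d(J-\epsilon)-\tau\beta d/2}\big).
\]
By \eqref{eq:change} and the choice of $\epsilon$, we conclude that
\begin{equation}
\label{eq:FK}
p(F^K\mid X)\to1\quad\text{in }\P_z\text{-probability}.
\end{equation}
Since $q>K$, each partition in $F^K$ has exactly $k$ clusters with more than $K$ points.
\end{proof}

When $c=\infty$, the theorem also holds for any fixed positive weights $w$. A label sequence is at most $n^N=e^{o(d)}$ times as likely under $w$ as under the P\'olya urn, and this factor is absorbed in \eqref{eq:change}. The rest of the proof does not use the law of $w$.

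As an illustration, consider diploid genotypes at $d$ independent biallelic loci, so that $f_\theta$ is $\mathrm{Binomial}(2,\theta)$. If $H$ is uniform and each marginal of $\rho$ is uniform, then $\kappa=2-\log3-\frac13\log2\approx0.67$. Thus $1.5\log n$ loci are enough, asymptotically, for the DPM to find the number of populations.

\section{Sharpness and Poisson limits}
\label{section:poisson}

We now show that clusters of size $r$ do appear when $c\kappa_r<1$. The key point is that such a cluster cannot be detected if it is planted in the data, so its posterior odds equal its prior odds.

Given a density $p_0$ on $\X^d$, write $p_0(x_S)=\prod_{i\in S}p_0(x_i)$ and $h(x_S)=m(x_S)/p_0(x_S)$. For $\rr=(r_1,\dots,r_s)$, let $V_\rr$ be the average of $\prod_{i=1}^sh(X_{S_i})$ over all disjoint $S_1,\dots,S_s\subset[n]$ with $|S_i|=r_i$. This is the likelihood ratio, relative to i.i.d.\ sampling from $p_0$, of the model in which clusters of these sizes are planted at random positions.

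\begin{lemma}
\label{lem:planted}
Let $X_1,\dots,X_n$ be i.i.d.\ from $p_0$, let $Y_{1:r}$ have density $m$, and let $\rr\in[K]^s$ with $\sum r_i\leq n$. There is a constant $C$, depending only on $\rr$, such that for all $\epsilon\in(0,1)$,
\[
\E|V_\rr-1|\leq C\Big(\sqrt\epsilon+\sum_{r=1}^K\P\big(h(Y_{1:r})>\epsilon n^r\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $R=\sum r_i$, and split $[R]$ into blocks $I_i$ of sizes $r_i$. Let $M$ be the law on $R$ points with density $\prod_im(y_{I_i})$. For $U\subset[R]$, the marginal of $M$ on $U$ has likelihood ratio $G_U=\prod_ih(y_{U\cap I_i})$ relative to $p_0$. Let $\Gamma$ be the set on which $G_U\leq\epsilon n^{|U|}$ for all nonempty $U$. Then
\[
M(\Gamma^c)\leq2^R\sum_{r\leq K}\P\big(h(Y_{1:r})>\epsilon n^r\big).
\]
Now $V_\rr$ is the average of $G_{[R]}$ over all ordered selections of $R$ distinct observations. Let $V'$ be the corresponding average of $G_{[R]}\one_\Gamma$. Then $\E V'=M(\Gamma)$ and $\E|V_\rr-V'|\leq M(\Gamma^c)$.

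Consider two selections that share $u\geq1$ observations, in positions $U$ and $U'$ respectively. Given the shared observations, the two terms of $V'$ are independent, with conditional means at most $\epsilon n^u$ and $G_{U'}$. Their product therefore has mean at most $\epsilon n^u$. The proportion of such pairs is at most $Cn^{-u}$, and disjoint selections give independent terms. Hence $\operatorname{Var}V'\leq C\epsilon$, and the lemma follows.
\end{proof}

\begin{theorem}
\label{thm:poisson}
In the setting of Section \ref{section:consistency}, if $\rho=H^k$ then \textup{(A)} and \textup{(B)} hold.
\end{theorem}

\begin{proof}
Statement (A) with $K=0$ is Theorem \ref{thm:consistency}, so assume that $K\geq1$ and $c\kappa_K<1$. As before, we work under $\P_z$, which is now the law of the data under $Q(\,\cdot\mid F_0)$. For $r\leq K$ and $Y_{1:r}\sim m$ independent of the true parameters, the law of large numbers gives
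\[
\log h(Y_{1:r})\leq\log\frac{m(Y_{1:r})}{\prod_ip_{\theta_1}(Y_i)}-r\log w_1=r\kappa_rd+o_P(d).
\]
Since $c\kappa_r<1$, it follows that $h(Y_{1:r})/n^r\toP0$.

Let $F_\rr$ be the event that $A|_N=B$ and the new clusters, in random order, have sizes $\rr\in[K]^s$. Given the parameters and weights of the $k$ old clusters, the law $Q(\,\cdot\mid F_\rr)$ differs from $\P_z$ only in that clusters of sizes $\rr$ are planted among the last $n-N$ observations. Apply Lemma \ref{lem:planted} to these observations conditionally, and then average. We find that the two laws of the data are $o(1)$ apart in total variation. So their likelihood ratio $L_\rr$ tends to $1$ in $L^1(\P_z)$, and $\E_zL_\rr\leq1$. By Bayes' rule and \eqref{eq:new},
\[
\frac{p(F_\rr\mid X)}{p(F_0\mid X)}=b_n(\rr)\,L_\rr\,\frac1{s!}\prod_{i=1}^s\frac\a{r_i}.
\]
Summing over $\rr\in[K]^s$ and using dominated convergence in $s$, we obtain
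\begin{equation}
\label{eq:odds}
\sum_{s\geq0}\E_z\bigg|\frac{p(F^K,\,T_n=k+s\mid X)}{p(F_0\mid X)}-\frac{\lambda_K^s}{s!}\bigg|\to0.
\end{equation}
If also $c\kappa_{K+1}>1$, then \eqref{eq:FK} and \eqref{eq:odds} give $p(F_0\mid X)\toP e^{-\lambda_K}$, and (A) follows.

In any case, \eqref{eq:odds} gives $p(F_0\mid X)\leq e^{-\lambda_K}+o_P(1)$. A partition with $T_n\leq k$ that is not in $F_0$ has $A|_N\neq B$. Step 1 of the previous proof did not use the hypothesis on $c$, so \eqref{eq:new} and \eqref{eq:E1} give
\[
Q(\Ec_1,\,A|_N\neq B,\,T_n\leq k)\leq Cn^{-\a}(\log n)^ke^{-d(J+\beta_0)}.
\]
By \eqref{eq:change} with $\epsilon<\beta_0$, these partitions have posterior probability $o_P(1)$. This proves (B).
\end{proof}

\section{Normal mixtures with fixed parameters}
\label{section:normal}

So far we have averaged over the true mixture. In this section, we show that the same limits hold for each individual normal mixture, including the one-component example of \cite{MH13}.

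\begin{theorem}
\label{thm:normal}
Fix positive weights $w_1,\dots,w_k$ summing to $1$. Let $\mu_1,\dots,\mu_k\in\R^d$ be any vectors, depending on $n$, such that for some constants $\delta>0$ and $b\geq0$,
\[
\max_j|\mu_j|=O(\sqrt d),\qquad |\mu_j-\mu_{j'}|\geq\delta\sqrt d\quad(j\neq j'),\qquad\min_j|\mu_j|^2/d\to b.
\]
If $X_1,\dots,X_n$ are i.i.d.\ from $p_0=\sum_jw_j\Normal(\mu_j,I)$, then \textup{(A)} and \textup{(B)} hold for the normal DPM, with $\kappa_r$ given by \eqref{eq:kappa}.
\end{theorem}

\begin{proof}
We first define an event $\Ec$ that the data satisfy with high probability, and find a lower bound $e^{-\eta d}D_n$ for $p(X)/p_0(X)$ (Steps 1 and 2). We then show that under $Q$, the cost of fitting $k$ large clusters to data in $\Ec$ matches $D_n$ up to a factor $e^{C\eta d}$, whatever the other clusters are (Steps 3 and 4). This precision lets us exclude any further cluster with more than $K$ points (Step 5). Finally, we count the small clusters (Step 6).

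We will choose $\eta\in(0,\delta/16)$ small, and then $\gamma\in(0,1/4)$ small. The positive constants $C$, $c_0$, $c_1$ do not depend on $\eta$, $\gamma$ or $n$, and $n$ is always taken sufficiently large. Put $L=(\log n)^3$ and $K'=K+1$. Note that any fixed power of $\log n$ is $e^{o(d)}$.

\emph{Preliminaries.} Let $Y_{1:r}\sim m$ and $a\in[k]^r$. Then $\log[m(Y_{1:r})/\prod_i\phi(Y_i-\mu_{a_i})]$ has mean
\[
\frac d2\big(r\sigma^2-\log(1+r\sigma^2)\big)+\frac12\sum_i|\mu_{a_i}|^2.
\]
Up to a constant, it is a sum of $d$ i.i.d.\ Gaussian quadratic forms and a normal variable with variance $O(d)$. So it deviates from its mean by $\epsilon d$ with probability exponentially small in $d$, for each $\epsilon>0$. The minimum over $a$ of these variables is $\log h(Y_{1:r})+O(1)$, and the smallest mean is $r\kappa_rd+o(d)$. Hence
\begin{align}
h(Y_{1:r})/n^r&\toP0&&\text{if }c\kappa_r<1,\label{eq:sub}\\
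\P\big(h(Y_{1:K'})\leq n^{K'}\log n\big)&\leq e^{-c_0d}&&\text{if }c\kappa_{K'}>1.\label{eq:super}
\end{align}

Let $\Pi$ be the orthogonal projection onto the span of $\mu_1,\dots,\mu_k$. Call $\xi\in\R^d$ \emph{stray} if $|\Pi\xi|>\delta\sqrt d/8$. A standard normal vector is stray with probability at most $e^{-c_1d}$. Call a sequence $\xi_1,\dots,\xi_n$ \emph{good} if:
\begin{itemize}
\item[(G1)] $|\bar\xi_S|\leq\eta\sqrt d$ whenever $|S|\geq n^{1-\gamma}/k$, where $\bar\xi_S$ is the average over $S$;
\item[(G2)] each interval of $\ell\geq\sqrt n$ indices contains at most $\ell n^{-\gamma}$ stray vectors.
\end{itemize}
Choose $\gamma$ so small that $ekn^\gamma\leq\min(e^{\eta^2d/16},e^{c_1d/2})$ for large $n$. Then an i.i.d.\ standard normal sequence is good with probability at least $1-\exp(-dn^{1/5})$. Indeed, for each $s\geq n^{1-\gamma}/k$ there are at most $(ekn^\gamma)^s$ sets of size $s$, and each violates (G1) with probability at most $e^{-\eta^2ds/8}$. Similarly, an interval violates (G2) with probability at most $(en^\gamma e^{-c_1d})^{\ell n^{-\gamma}}\leq\exp(-c_1dn^{1/4}/2)$.

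Let $\chi_j(x)$ be $1$ if $|\Pi x-\mu_j|\leq\delta\sqrt d/4$, be $0$ if $|\Pi x-\mu_j|\geq\delta\sqrt d/2$, and be linear in this distance in between. Put $\psi_j(x)=\chi_j(x)(x-\mu_j)$. On a ball $\{|x|\leq C\sqrt d\}$, the functions $\sqrt d\,\chi_j$ and $\psi_j$ have Lipschitz constant $O(1)$ and size $O(\sqrt d)$. Also,
\begin{equation}
\label{eq:safe}
\text{if $|\theta-\mu_j|\leq2\eta\sqrt d$ and $\xi$ is not stray, then $\chi_{j'}(\theta+\xi)=\one\{j'=j\}$.}
\end{equation}
Define the statistics $U_j=\sum_i\chi_j(X_i)$ and $\Psi_j=\sum_i\psi_j(X_i)$.

\emph{Step 1: the event $\Ec$.} Let $\Ec$ be the event that the following hold, where expectations are under the true law.
\begin{itemize}
\item[(E1)] $|X_i|\leq C\sqrt d$ for all $i$.
\item[(E2)] There is a labeling of the observations by $[k]$ such that $|\bar X_S-\mu_j|\leq\eta\sqrt d$ for every set $S$ of at least $n^{1-\gamma}/k$ observations with label $j$.
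\item[(E3)] $|U_j-\E U_j|\leq\sqrt n\log n$ for all $j$, and $\displaystyle\sum_j\frac{|\Psi_j-\E\Psi_j|^2}{nw_j}\leq(1+\eta)kd$.
\item[(E4)] $h(X_S)\leq n^{K'}\log n$ for all $S$ with $|S|=K'$.
\end{itemize}
This event is invariant under permutations of the data. We check that $\P(\Ec)\to1$. Write $X_i=\mu_{z_i}+\xi_i$. Condition (E1) follows from the Gaussian tail bound, since $\log n=O(d)$. Condition (E2) follows from (G1), and (E4) from Markov's inequality and a union bound. By \eqref{eq:safe}, both $\chi_j(X_i)-\one\{z_i=j\}$ and $e_{ij}=\psi_j(X_i)-\one\{z_i=j\}\xi_i$ vanish unless $\xi_i$ is stray. The Cauchy--Schwarz inequality gives $\E|e_{ij}|\leq Cn^{-\gamma}\sqrt d$ and $\E|e_{ij}|^2\leq Cn^{-\gamma}d$. Thus
\begin{equation}
\label{eq:means}
\E U_j=nw_j+O(n^{1-\gamma}),\qquad|\E\Psi_j|=O(n^{1-\gamma}\sqrt d),
\end{equation}
and $\Psi_j-\E\Psi_j$ is within $o_P(\sqrt{nd})$ of $\sum_{i:z_i=j}\xi_i$. The squared norm of this sum is $(1+o_P(1))nw_jd$. Together with Chebyshev's inequality for $U_j$, this gives (E3).

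\emph{Step 2: the marginal likelihood.} Let
\[
D_n=n^{-\a-(k-1)/2}\prod_{j=1}^k\Big(\frac{2\pi e}{nw_j}\Big)^{d/2}\phi_\sigma(\mu_j),
\]
and note that $D_n\geq e^{-Cd\log n}$. Let $A^z$ be the partition defined by the true labels, with class sizes $n_j$ and class averages $\bar X_j$. Put
\[
\Lambda=\frac{p(A^z,X)}{\prod_iw_{z_i}\phi(X_i-\mu_{z_i})}.
\]
Each partition comes from at most $k!$ labelings, so $\E(\Lambda\mid X)\leq k!\,p(X)/p_0(X)$. By Markov's inequality, $p(X)/p_0(X)\geq\Lambda/\log n$ with probability tending to $1$.

With probability tending to $1$ all classes are nonempty, and integrating out each mean gives
\[
\Lambda=\frac{\a^k\prod_j(n_j-1)!}{\a^{(n)}\prod_jw_j^{n_j}}\,\prod_j\Big(\frac{2\pi}{n_j}\Big)^{d/2}e^{n_j|\bar X_j-\mu_j|^2/2}\,\phi_{\sigma_j}(\bar X_j),\qquad\sigma_j^2=\sigma^2+\frac1{n_j}.
\]
Multinomial probabilities with parameters $n$ and $w$ are $O(n^{-(k-1)/2})$, so the first factor is at least a constant times $n^{-\a-(k-1)/2}$. Moreover $n_j/n\toP w_j$ and $n_j|\bar X_j-\mu_j|^2=d+o_P(d)$. Hence $\Lambda\geq D_ne^{-o_P(d)}$, and $p(X)/p_0(X)\geq e^{-\eta d}D_n$ with probability tending to $1$. It follows that for any event $F$ concerning $(A,X)$,
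\begin{equation}
\label{eq:evidence}
\E\,p(F\mid X)\leq o(1)+e^{\eta d}\,Q(\Ec\cap F)/D_n.
\end{equation}

\emph{Step 3: large clusters.} Generate the data under $Q$, up to order, as follows. Draw the cluster sizes from \eqref{eq:sizes}. Give each cluster an independent mean $\theta\sim\phi_\sigma$ and an independent standard normal sequence $\xi_1,\dots,\xi_n$. A cluster of size $r$ consists of the points $\theta+\xi_i$, $i\leq r$. The probability that some sequence is not good is at most $n\exp(-dn^{1/5})$, which is negligible in \eqref{eq:evidence}.

Suppose that $\Ec$ holds, that all sequences are good, and that $T_n\leq L$. Call a cluster \emph{large} if it has at least $n^{1-\gamma}$ points. A large cluster contains $n^{1-\gamma}/k$ points with a common label $j$ in (E2). By (G1), its mean therefore satisfies $|\theta-\mu_j|\leq2\eta\sqrt d$, and we say that it \emph{belongs to} $j$. The large clusters contain at most $n^{1-\gamma}$ points with stray noise, and the other clusters contain at most $Ln^{1-\gamma}$ points in all. By \eqref{eq:safe}, \eqref{eq:means} and (E3), the clusters belonging to $j$ have total size $nw_j+O(Ln^{1-\gamma})$. In particular, there are at least $k$ large clusters.

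Say that disjoint sets $(B_1,\dots,B_k)$ are \emph{$\tau$-regular} if
\[
\big||B_j|/n-w_j\big|\leq\tau\quad\text{and}\quad|\bar X_{B_j}-\mu_j|\leq\tau\sqrt d\qquad\text{for all }j.
\]
From now on, let $\tau=n^{-\gamma/2}$. If there are exactly $k$ large clusters $B_1,\dots,B_k$, then (E1) and \eqref{eq:safe} give
\[
\Psi_j=\sum_{i\in B_j}(X_i-\mu_j)+O(Ln^{1-\gamma}\sqrt d).
\]
By \eqref{eq:means} and (E3), these clusters are then $\tau$-regular. In view of \eqref{eq:evidence}, we have shown that
\begin{equation}
\label{eq:regular}
p(T_n\leq k\text{ and $A$ is not a $\tau$-regular $k$-tuple}\mid X)\toP0.
\end{equation}

\emph{Step 4: a volume bound.} In the situation of Step 3, call the largest cluster belonging to $j$ the $j$th \emph{anchor}. If there are $k+u$ large clusters, then $u\leq L$, and the size $n_j$ of the $j$th anchor satisfies
\begin{equation}
\label{eq:anchor}
n_j\geq(1-\eta)\,nw_j/(u+1).
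\end{equation}
Fix $u$, the sizes and data of all the other clusters, and a good noise sequence for each anchor. Call $(\theta,\nn)=(\theta_1,\dots,\theta_k,n_1,\dots,n_k)$ \emph{admissible} if $|\theta_j-\mu_j|\leq2\eta\sqrt d$ and \eqref{eq:anchor} hold for all $j$, and the resulting data set has $n$ points and lies in $\Ec$. We claim that, uniformly in what was fixed,
\begin{equation}
\label{eq:volume}
\sum_{\nn}\frac1{n_1\cdots n_k}\int\one\{(\theta,\nn)\text{ admissible}\}\prod_j\phi_\sigma(\theta_j)\,d\theta\;\leq\;n^{\a-1}D_n\,e^{C\eta d}\,2^{kdu}.
\end{equation}

Take two admissible pairs $(\theta,\nn)$ and $(\theta',\nn')$, and put
\[
a=\max_j|\theta_j-\theta_j'|/\sqrt d,\qquad v=\max_j|n_j-n_j'|/n.
\]
In anchor $j$, the first $\min(n_j,n_j')$ points of the two data sets differ by the translation $\theta_j-\theta_j'$, and at most $n^{1-\gamma}$ of them have stray noise. At most $vn$ further points occur in only one of the data sets. By (G2), $O(n^{-\gamma}(vn+\sqrt n))$ of these have stray noise. Use \eqref{eq:safe} for the points that are not stray, and (E1) with the Lipschitz and size bounds for the rest. This gives
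\begin{align}
U_j-U_j'&=n_j-n_j'+O\big(n^{1-\gamma}(a+v+n^{-1/2})\big),\notag\\
\Psi_j-\Psi_j'&=\min(n_j,n_j')\,(\theta_j-\theta_j')+O\big(n\sqrt d\,(n^{-\gamma}a+v)\big).\label{eq:psi}
\end{align}
By (E3), the left sides are $O(\sqrt n\log n)$ and $O(\sqrt{nd})$. The second equation and \eqref{eq:anchor} give $a\leq CL(n^{-1/2}+v)$. Substituting this in the first gives $v\leq Cn^{-1/2}\log n$. Since $\sum_jn_j$ is fixed, at most $(C\sqrt n\log n)^{k-1}$ vectors $\nn$ contribute to \eqref{eq:volume}. For each of them, $1/(n_1\cdots n_k)\leq(CL/n)^k$.

Now take $\nn=\nn'$, so that $v=0$. The error in \eqref{eq:psi} is then $O(Ln^{-\gamma})$ times $\max_jn_j|\theta_j-\theta_j'|$. By (E3), as $\theta$ ranges over the admissible values, the vectors
\[
\big(n_j\theta_j/\sqrt{nw_j}\big)_{j\leq k}\in\R^{kd}
\]
form a set of diameter at most $2\sqrt{(1+2\eta)kd}$. The isodiametric inequality \cite{Evans} says that a set has no more volume than a ball of the same diameter. A ball of radius $t\sqrt\ell$ in $\R^\ell$ has volume at most $(2\pi et^2)^{\ell/2}$. So the admissible $\theta$ have volume at most
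\[
\big(2\pi e(1+2\eta)\big)^{kd/2}\prod_j\Big(\frac{\sqrt{nw_j}}{n_j}\Big)^d\leq e^{C\eta d}(u+1)^{kd}\prod_j\Big(\frac{2\pi e}{nw_j}\Big)^{d/2}.
\]
Finally, $\phi_\sigma(\theta_j)\leq e^{C\eta d}\phi_\sigma(\mu_j)$ and $u+1\leq2^u$. Multiplying these bounds proves \eqref{eq:volume}.

\emph{Step 5: the other clusters.} In this step, assume that $c\kappa_{K'}>1$ and that either $K=0$ or $c\kappa_K<1$. Put $\zeta(r)=1$ for $r\leq K$ and $\zeta(r)=e^{-c_0d}$ for $r>K$. By \eqref{eq:super}, a cluster of size $r$ is compatible with (E4) with probability at most $\zeta(r)$, independently of the other clusters. So \eqref{eq:sizes} gives
\[
Q(\Ec,\,T_n>L)\leq Cn\sum_{t>L}\frac{\lambda^t}{t!},\qquad\lambda=\lambda_K+\a e^{-c_0d}(1+\log n).
\]
If $K=0$, this is at most $Cne^{-c_0dL/2}$. If $K\geq1$, then $d=O(\log n)$ and $\lambda=O(1)$, so it is at most $Cne^{-L}$. In both cases it is negligible in \eqref{eq:evidence}.

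Next, let $F$ be the event that all sequences are good, $T_n\leq L$, and some cluster other than an anchor has more than $K$ points. To bound $Q(\Ec\cap F)$, list the anchors first. With $s$ other clusters, this replaces $1/t!$ by $1/s!$ in \eqref{eq:sizes}. Condition on the other clusters and on the noise, and apply \eqref{eq:volume}. It remains to integrate over the other clusters, which are independent. One that is not large contributes at most $\zeta(r)$, by (E4). One that is large brings a factor $2^{kd}$ from \eqref{eq:volume}, but its mean must be within $2\eta\sqrt d$ of some $\mu_j$. Since $\phi_\sigma\leq(2\pi\sigma^2)^{-d/2}$, its contribution is at most
\[
2^{kd}\,k\,(4e\eta^2/\sigma^2)^{d/2}\leq e^{-c_0d}=\zeta(r),
\]
provided that $\eta$ is small. Therefore
\begin{align*}
Q(\Ec\cap F)&\leq D_ne^{C\eta d}\sum_{s\geq1}\frac1{s!}\sum_{\substack{\rr\in[n]^s\\ \max r_i>K}}\ \prod_{i=1}^s\frac{\a\,\zeta(r_i)}{r_i}\\
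&\leq D_ne^{C\eta d}\,(e^{\lambda}-e^{\lambda_K})\;\leq\;D_n\,e^{C\eta d-c_0d/2}.
\end{align*}
Choose $\eta$ so that $(C+1)\eta<c_0/2$. By \eqref{eq:evidence} and Step 3, the posterior probability of the following event tends to $1$:
\begin{equation}
\label{eq:structure}
\text{$A$ is a $\tau$-regular $k$-tuple plus at most $L$ clusters of size at most $K$.}
\end{equation}
This proves (A) when $K=0$.

\emph{Step 6: counting small clusters.} Now assume only that $K\geq1$ and $c\kappa_K<1$, so that $d=O(\log n)$. We work on (E1). Give a set $S$ the weight $\a(|S|-1)!\,m(X_S)$, and give a collection of sets the product of their weights. Let $Z$ be the total weight of all partitions of $[n]$. For $I\subset[n]$, let $W_\tau(I)$ be the total weight of the $\tau$-regular $k$-tuples that partition $[n]\setminus I$. Since the $\mu_j$ are separated, the order of such a tuple is determined by its sets. Put $\omega=W_\tau(\emptyset)/Z$. By \eqref{eq:regular},
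\begin{equation}
\label{eq:omega}
p(T_n\leq k\mid X)=\omega+o_P(1),\qquad W_{3\tau}(\emptyset)/Z=\omega+o_P(1).
\end{equation}

Adding a point $i$ to the set $B_j$ of a $3\tau$-regular tuple multiplies the weight by $|B_j|$ times a normal density evaluated at $X_i$. This density has mean $(1+O(1/n))\bar X_{B_j}$ and covariance $(1+O(1/n))I_d$. The multiplier is therefore $nw_j\phi(X_i-\mu_j)e^{O(\tau d)}$, and its sum over $j$ is $np_0(X_i)e^{O(\tau d)}$. Adding or removing at most $KL$ points changes the regularity parameter by $O(L/n)=o(\tau)$. Also $\tau dL\to0$. Inserting the points of $I$ one at a time, we find that uniformly over $|I|\leq KL$,
\[
(1-o(1))\,W_\tau(\emptyset)\;\leq\;n^{|I|}\,p_0(X_I)\,W_{2\tau}(I)\;\leq\;(1+o(1))\,W_{3\tau}(\emptyset).
\]
By \eqref{eq:omega}, the middle term is $Z(\omega+o_P(1))$.

For $0\leq s\leq L$, let $P_s$ be the posterior probability that $A$ is a $2\tau$-regular $k$-tuple plus $s$ clusters of size at most $K$. Sum over these $s$ clusters, taking $I$ to be their union. With $R=\sum r_i$, we get
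\[
P_s=(\omega+o_P(1))\,\frac1{s!}\sum_{\rr\in[K]^s}\frac{n!}{(n-R)!\,n^R}\,V_\rr\prod_{i=1}^s\frac\a{r_i},
\]
where the $o_P(1)$ term is uniform in $s$. We have $\E V_\rr=1$, and by \eqref{eq:sub} and Lemma \ref{lem:planted}, $V_\rr\to1$ in $L^1$ for each fixed $\rr$. Dominated convergence now gives
\[
\sum_{s\leq L}\Big|P_s-\omega\,\frac{\lambda_K^s}{s!}\Big|\toP0.
\]
Since $\sum_sP_s\leq1$, we have $\omega\leq e^{-\lambda_K}+o_P(1)$. With \eqref{eq:omega}, this is (B). If also $c\kappa_{K+1}>1$, then $\sum_sP_s\toP1$ by \eqref{eq:structure}. Hence $\omega\toP e^{-\lambda_K}$, and (A) follows.
\end{proof}

The constant $\delta$ may be arbitrarily small, so the theorem does not require the true partition to be recoverable. Suppose that two means are at distance $\delta\sqrt d$, with $\delta^2c<8$. Then even a classifier that knows $p_0$ makes at least $n^{1-\delta^2c/8+o(1)}$ errors on average. Nevertheless, as long as $c\kappa>1$, the posterior concentrates on the correct number of components.

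\end{document}
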